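\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{coroll}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]

\title{A short proof that certain word maps are non-surjective
on $\PSL_2(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jambor, Liebeck and O'Brien found two-variable words, other than proper
powers, that fail to be surjective on infinitely many of the groups
$\PSL_2(q)$. We deduce their theorem in a few lines from the
Cayley--Hamilton theorem for $2\times 2$ matrices and Lagrange's theorem.
\end{abstract}

\section{Introduction}

A word $w$ in the free group on $x_1,x_2$ defines a map
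$(x,y)\mapsto w(x,y)$ from $G\times G$ to $G$ for every group $G$. When
$G$ is a finite non-abelian simple group, the image tends to be large. For
the commutator word it is all of $G$ \cite{ore}, and for any fixed
$w\ne 1$ the products of two values cover $G$ once $|G|$ is large enough
\cite{LST}. Proper powers are the obvious source of non-surjective word
maps. Shalev conjectured that every other word is surjective on
$\PSL_2(q)$ for large $q$ (see \cite[Conjecture 8.3]{BGG}).

Jambor, Liebeck and O'Brien refuted this with the following result
\cite[Theorem~1]{JLO}. Our commutator convention, like theirs, is
$[g,h]=g^{-1}h^{-1}gh$.

\begin{theorem}\label{word}
Suppose that $\ell=2k+1\ge 5$ is prime, and put
$w=x_1^2[x_1^{-2},x_2^{-1}]^k$. Let $\zeta$ be a primitive $\ell$-th root
of unity, and let $p\ne\ell$ be a prime with $\left(\frac{2}{p}\right)=-1$
whose inertia degree in $\Q(\zeta+\zeta^{-1})$ is $m>1$. If $q=p^n$, where
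$n$ is an odd positive integer and $m\nmid n$, then the word map of $w$ on
$\PSL_2(q)$ is not surjective.
\end{theorem}

As in \cite[Corollary 2]{JLO}, the hypotheses can be expressed by
congruences.

\begin{coroll}\label{cong}
With $\ell$ and $w$ as above, $w$ is not surjective on $\PSL_2(q)$ for any
prime power $q$ with $q\equiv\pm3 \pmod 8$ and
$q\not\equiv 0,\pm1\pmod\ell$.
\end{coroll}

The proof in \cite{JLO} shows that no value of $w$ in $\SL_2(q)$ has trace
zero. It computes the Fricke--Klein trace polynomial of $w$ by induction on
$k$, factorizes it over $\Z[\zeta+\zeta^{-1}]$, and examines the factors
modulo a prime above $p$. The only other proof we know is that of Biswas
and Saha \cite{BS}, who apply the same method to a larger family of words.

We also exclude trace zero, and we take from \cite{JLO} the observation
that no square in $\SL_2(q)$ has trace zero. However, we need no trace
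polynomial, no inductive trace identities and no factorization. Instead we
show directly that if $w(x,y)$ has trace zero, then the matrix
$c=[x^{-2},y^{-1}]$ satisfies $c^\ell=-I$, and Lagrange's theorem finishes
the proof. The equality $\Tr(x^2c^{-1})=\Tr(x^2)$, from which we start,
appears as a base case of the induction in \cite[Lemma 2.1]{BS}. The use of
the Cayley--Hamilton theorem to reduce powers of a matrix is classical.

\section{Proof of Theorem \ref{word}}

For a field $K$ and $g\in\SL_2(K)$, the Cayley--Hamilton theorem says that
\begin{equation}\label{CH}
g^{-1}=\Tr(g)I-g.
\end{equation}
Thus inversion on $\SL_2(K)$ is the restriction of a \emph{linear} map on
$2\times2$ matrices, the adjugate $M\mapsto \Tr(M)I-M$.

\begin{lemma}\label{key}
Let $k\in\Z$, and let $a,c\in\SL_2(K)$ satisfy $\Tr(ac^{-1})=\Tr(a)\ne0$.
If $\Tr(ac^k)=0$, then $c^{2k+1}=-I$.
\end{lemma}

\begin{proof}
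By \eqref{CH}, the span of $I$ and $c^{-1}$ is closed under multiplication
by $c^{\pm1}$, so $c^k=\alpha I+\beta c^{-1}$ for some $\alpha,\beta\in K$.
Then $0=\Tr(ac^k)=(\alpha+\beta)\Tr(a)$, so $\beta=-\alpha$ and
\[
c^k=\alpha(I-c^{-1}).
\]
Multiplying this equation by $c$ gives $c^{k+1}=\alpha(c-I)$, while taking
its adjugate gives $c^{-k}=\alpha(I-c)$. Hence $c^{k+1}=-c^{-k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{word}]
We first translate the hypotheses. Since $\left(\frac2p\right)=-1$ and $n$
is odd, $2$ is not a square in $\F_q$. By the standard decomposition law
for cyclotomic fields (see \cite[Chapters 2 and 3]{W}), the inertia degree
$m$ is the order of the Frobenius element, the class of $p$, in
\[
\mathrm{Gal}(\Q(\zeta+\zeta^{-1})/\Q)=(\Z/\ell\Z)^\times/\{\pm1\}.
\]
So $m\nmid n$ means that $q\not\equiv\pm1\pmod\ell$. As $p\ne\ell$, the
prime $\ell$ does not divide $|\SL_2(q)|=q(q^2-1)$.

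Now let $x,y\in\SL_2(q)$, and put $a=x^2$ and
$c=[x^{-2},y^{-1}]=aya^{-1}y^{-1}$, so that $w(x,y)=ac^k$. Since
$c^{-1}a=yay^{-1}$, and $a=\Tr(x)x-I$ by \eqref{CH}, we have
\[
\Tr(ac^{-1})=\Tr(a)=\Tr(x)^2-2\ne0.
\]
Suppose that $\Tr(ac^k)=0$. Lemma \ref{key} gives $(-c)^\ell=I$, so $c=-I$
by Lagrange's theorem. But then $\Tr(ac^k)=\pm\Tr(a)\ne0$, a contradiction.
Therefore neither of the matrices
$\pm\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ is a value
of $w$ in $\SL_2(q)$, and their common image is not a value of $w$ in
$\PSL_2(q)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cong}]
Write $q=p^n$ with $p$ prime. The condition modulo $8$ forces $n$ to be odd
and $p\equiv\pm3\pmod 8$, so $\left(\frac2p\right)=-1$. The condition
modulo $\ell$ gives $p\ne\ell$ and, by the description of $m$ above,
$m\nmid n$. In particular $m>1$, and Theorem \ref{word} applies.
\end{proof}

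\noindent{\bf Remark.} The second paragraph of the proof of Theorem
\ref{word} is valid for every $k\in\Z$, provided that $2$ is a non-square
in $\F_q$ and $2k+1$ is coprime to $q(q^2-1)$. It applies equally to
$c=ayay^{-1}$, since then $c^{-1}a=ya^{-1}y^{-1}$ again has the same trace
as $a$. As $\Tr(a^{-1}c^{-k})=\Tr(ac^k)$, this also covers all the words
treated in \cite[Theorem 3.1]{BS}.

\end{document}
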